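\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\CO}{\mathcal{CO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Abouzaid's generation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Abouzaid's theorem that a subcategory of the wrapped Fukaya category split-generates as soon as the open-closed map on its Hochschild homology hits the identity. The setting is the original one, with quadratic Hamiltonians and integer coefficients. We write down Floer data on one thick and one thin annulus, and interpolate linearly between them. By letting the Liouville rescaling vary slowly along the thin annulus, we dispense with the auxiliary homotopy and the compactified moduli space of annuli used in the original proof. No sign formulae are needed.
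\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a Liouville manifold $M$ of dimension $2n$ and finitely many exact Lagrangians in it, each conical at infinity, and write $\cW$ for the wrapped Fukaya category which they form. In \cite{Ab}, Abouzaid constructed a map $\OC$ from the Hochschild homology of $\cW$ to the symplectic cohomology of $M$, and proved the following result.

\begin{thm}[Generation Criterion]\label{thm:main}
A full subcategory $\cB$ split-generates $\cW$ whenever the composition
\[
HH_*(\cB,\cB)\longrightarrow HH_*(\cW,\cW)\xrightarrow{\ \OC\ }SH^{*+n}(M)
\]
has the identity in its image.
\end{thm}

The proof in \cite{Ab} assembles discs with two outputs into a morphism of $A_\infty$ bimodules, passes to Hochschild chains, and compares the result with $\OC$ by means of two homotopies. One of them comes from a compactified moduli space of annuli. The other is forced by the rescaling trick of Fukaya, Seidel and Smith \cite{FSS}: a disc may be rescaled by the Liouville flow, but a single constant cannot match the weights of two discs at two nodes. This homotopy counts pairs of discs, in which the equation on one depends on the shape of the other. Ganatra \cite{Ga} extended the annulus argument in the same framework. Ritter and Smith \cite{RS} avoid rescaling by using linear Hamiltonians, at the price of a double telescope model for the coproduct. Versions for closed manifolds, where there is no wrapping, appear in \cite{Sh,AFOOO}.

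We keep Abouzaid's geometric idea, which is that an annulus can be cut into two discs in two ways, and with it his discs with two outputs. The simplification comes from three observations.
\begin{enumerate}
\item In suitable variables, a non-constant rescaling function $c$ adds to Floer's equation the term $Z\otimes dc/c$, where $Z$ is the Liouville vector field. If a mismatch of weights is spread along a neck of length $\ell$, this term is $O(1/\ell)$ and does not change any count. There is then nothing for an auxiliary homotopy to correct.
\item In the same variables, Floer data form a convex set. It therefore suffices to write down data for two values of the modulus and to interpolate. We never compactify the space of moduli of the annulus, nor choose data near its corners.
\item If a disc with two outputs is oriented by closing it up to an annulus, the signs in the Cardy relation agree by definition.
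\end{enumerate}

To state the steps of the proof, fix an object $K$ of $\cW$. For each object $X$, consider the bar complex
\[
\cT(X)=\bigoplus CW^*(L_m,K)\otimes CW^*(L_{m-1},L_m)[1]\otimes\dots\otimes CW^*(L_0,L_1)[1]\otimes CW^*(X,L_0),
\]
summed over $m\ge0$ and objects $L_i$ of $\cB$. Its differential $\partial$ applies the $A_\infty$ operations to each proper block of consecutive letters. Applying them to the whole word gives a chain map $\mu\colon\cT(X)\to CW^*(X,K)$. In Section \ref{sec:closed} we recall the closed-open map $\CO\colon SH^*(M)\to HW^*(K,K)$, and in Section \ref{sec:cardy} we prove the following form of the Cardy relation.

\begin{prop}\label{prop:cardy}
For every Hochschild cycle $\sigma$ of $\cB$, there is a cycle $\tau\in\cT(K)$ such that $\mu(\tau)$ is cohomologous to $\CO(\OC(\sigma))$.
\end{prop}

The algebraic step is the same as in \cite{Ab}. A proof is given in Appendix \ref{app:algebra}.

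\begin{lem}\label{lem:algebra}
If $\mu(\tau)$ represents the identity of $K$ for some cycle $\tau\in\cT(K)$, then $K$ is a summand of a twisted complex of objects of $\cB$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\sigma$ so that $\OC(\sigma)$ represents the identity. By Lemma \ref{lem:unit} below, $\CO(\OC(\sigma))$ represents the identity of $K$. Proposition \ref{prop:cardy} and Lemma \ref{lem:algebra} now apply, and $K$ was arbitrary.
\end{proof}

\subsubsection*{Conventions}
From \cite{Ab} we take only the objects in the statement of the theorem: the $A_\infty$ category $\cW$, the complex $SC^*(M)$ and the chain map $\OC$, defined with any regular choice of auxiliary data. Coefficients are in $\bZ$. Lagrangians are graded, spin and oriented, with orientations compatible with the gradings, as the definition of $\OC$ over $\bZ$ requires. In the absence of these structures the same proof works modulo $2$, with the Fredholm index in place of degrees. All signs are explained in Appendix \ref{app:signs}.

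\section{Geometric preliminaries}

\subsection{Floer data}
Let $\lambda$ be the Liouville form, $r$ the radial coordinate on the end of $M$, and $\psi^c$ the flow of $Z$ for time $\log c$. Hamiltonian vector fields are defined by $d\lambda(\,\cdot\,,X_H)=dH$. An almost complex structure is compatible with $d\lambda$, and is of contact type where $\lambda\circ J=dr$.

The complexes $CW^*$ are defined by a pair $(H,J_t)$, with $H=r^2$ and $J_t$ of contact type outside a compact set. The complex $SC^*$ is defined by a pair $(H+F,J_{S^1})$. Here $F\ge0$ is bounded, depends on $t\in S^1$, and vanishes near $\{r=R\}$ for arbitrarily large $R$. Chords and orbits are non-degenerate, so a compact set contains only finitely many. In coordinates $(s,t)$ on the ends of a surface, inputs lie at $s=+\infty$ and outputs at $s=-\infty$.

\begin{defin}\label{def:datum}
A \emph{Floer datum} on a punctured surface $S$ consists of a function $c\colon S\to(0,\infty)$, a $1$-form $\alpha$ with $\alpha|\partial S=0$ and $d\alpha\le0$, and an $S$-dependent pair $(H_S,J_S)$ with $J_S$ of contact type outside a compact set. We require the following.
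\begin{enumerate}
\item[(i)] Near each puncture $c$ is a constant, called the \emph{weight}, and the triple $(\alpha/c,H_S,J_S)$ converges exponentially, with all derivatives, to $(dt,H,J_t)$. At an interior puncture the limit is $(dt,H+F,J_{S^1})$.
\item[(ii)] The function $G=c^{-2}H_S\circ\psi^c$ on $S\times M$ satisfies $d_S(G\alpha)\le0$ outside a compact subset of $M$, and equals $r^2$ near $\{r=R\}$ for arbitrarily large $R$.
\end{enumerate}
The datum is \emph{plain} if $H_S=r^2$ outside a compact set, in which case \textup{(ii)} is automatic.
\end{defin}

We count maps $v\colon S\to M$, with boundary on the given Lagrangians and converging to chords or orbits, which solve
\begin{equation}\label{eq:floer}
\Bigl(dv-X_{H_S}\otimes\frac{\alpha}{c}-Z\otimes\frac{dc}{c}\Bigr)^{0,1}=0.
\end{equation}
The substitution $v(z)=\psi^{c(z)}(u(z))$ turns this into
\begin{equation}\label{eq:rescaled}
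(du-X_G\otimes\alpha)^{0,1}=0,
\end{equation}
for the almost complex structure $(\psi^c)^*J_S$ and the moving boundary conditions $(\psi^c)^{-1}L$. This is the form used in \cite{Ab}. The data chosen there are brought into our form, without changing the moduli spaces, by extending the rescaling function from $\partial S$ to $S$. Those which define the $A_\infty$ operations are plain. In those which define $\OC$, condition (ii) says that the term containing $F$ is switched on monotonically towards the output.

Two features of \eqref{eq:floer} will be used repeatedly. First, it is unchanged if $(c,\alpha)$ is multiplied by a positive constant, an operation which we call \emph{scaling}. Second, plain data on a surface with only boundary punctures form a convex set. Here we take convex combinations of $c$, $\alpha$ and $H_S$ directly, and of almost complex structures in the chart $J\mapsto(J+J_0)^{-1}(J-J_0)$, for a fixed $J_0$ of contact type at infinity.

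\subsection{Families}
Our domains consist of a fixed punctured surface, the \emph{core}, together with $k$ further \emph{free inputs}. These move along the part of the boundary which is labelled by objects of $\cB$. The space of their positions is compactified as usual: when they collide or approach a puncture, a disc with one output splits off.

A family of Floer data over these spaces is \emph{consistent} if, near each boundary face, it agrees with the family obtained by gluing. The disc which splits off carries the datum used for the $A_\infty$ operations, scaled so that the weights match at the node. We allow an error which decays, with all derivatives, faster than any power of the length of the neck. These nodal curves are trees, so the weights can always be matched, and consistent families exist by induction on $k$ as in \cite[Section 9]{Se}. A convex combination of plain consistent families is consistent, since the scaling factors combine linearly. On discs with only boundary punctures we always take data which are exactly standard on the strip-like ends.

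A collection of Floer data is \emph{bounded} if the following hold.
\begin{itemize}
\item The compact sets and the radii in Definition \ref{def:datum} can be chosen uniformly.
\item The quantities $c^{\pm1},\alpha,H_S,J_S$ are bounded with all derivatives, on compact subsets of $M$ and in metrics which are flat on ends and necks.
\item The integrals of $|dc|$, $|d\alpha|$ and $|d_SH_S\wedge\alpha|$ over $S$, and of $|dc|$ over $\partial S$, are bounded on compact subsets of $M$.
\end{itemize}
Our consistent families are bounded once $k$ and the scale are fixed, because the parameter space is compact and the integrands are negligible on necks. The next lemma is proved in Appendix \ref{app:compact}.

\begin{lem}\label{lem:apriori}
Consider a bounded collection of Floer data on connected surfaces of a fixed topological type, with at least one output and no interior outputs. The solutions with given inputs stay in a compact subset of $M$ and have bounded energy. In particular, only finitely many outputs occur.
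\end{lem}

Given this, we use the standard theory of Floer equations in the exact setting \cite[Sections 8 and 9]{Se}, \cite{AS}. Generic consistent data are regular, sequences of solutions have subsequences converging to broken solutions, and the ends of a one-dimensional moduli space are the pairs of rigid solutions. Moreover, the index is additive, which we use in the following form.
\begin{equation}\label{eq:count}
\parbox{0.86\textwidth}{If a limit has $e$ components besides its core or cores, then the virtual dimensions of all its components add up to that of the original problem minus $e$.}
\end{equation}
The components in question are discs with one output, and non-constant strips or cylinders modulo translation.

We also need the gluing theorem with a small error term.

\begin{lem}\label{lem:gluing}
Let $S_\nu$ be obtained by joining the outputs of $S'$ to inputs of $S''$ through necks whose lengths tend to infinity. Both surfaces may carry free inputs. Suppose that the coefficients of \eqref{eq:floer} on $S_\nu$ differ from those spliced from $S'$ and $S''$ by an error which tends to zero uniformly and in $L^4(S_\nu)$. Suppose that the same is true of its derivatives, on compact subsets of $M$ and with respect to the positions of the free inputs.

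Then for large $\nu$ there is exactly one solution on $S_\nu$ near each pair of regular rigid solutions with matching asymptotics. It is regular, and its determinant line is given by linear gluing.
\end{lem}

\begin{proof}
Without the error this is Floer's gluing theorem \cite{Fl}, \cite[Section 3.3]{Sa}, whose proof is local along each neck. The preglued map solves the equation up to $o(1)$ in $L^4$. Its linearisation $W^{1,4}\to L^4$, including the parameters, has a uniformly bounded inverse. A uniform quadratic estimate then gives existence, and uniqueness in a $C^0$ neighbourhood. The error changes the value of the operator and its linearisation by $o(1)$ and preserves the quadratic estimate, so the same argument applies.
\end{proof}

\section{Discs with two outputs}\label{sec:two}

The Hochschild complex of $\cB$ is spanned by words
\[
w=a_0\otimes a_k\otimes\dots\otimes a_1,\qquad a_i\in CW^*(L_{i-1},L_i)[1],\quad a_0\in CW^*(L_k,L_0).
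\]
We call $a_0$ the \emph{distinguished} letter. The differential $b$ applies the $A_\infty$ operations to each cyclically consecutive block.

Take as core a strip whose two ends are outputs. One side is labelled by $K$, and the other carries a distinguished input and the free inputs. Choose a regular consistent family of plain data. For $0\le i\le j\le k$, consider the rigid solutions whose inputs, in the order of the boundary, are
\[
a_{j+1},\dots,a_k,\,a_0,\,a_1,\dots,a_i.
\]
Each has outputs $p\in CW^*(L_j,K)$ and $q\in CW^*(K,L_i)$. Summing over $i$, $j$ and these solutions, we set
\[
\delta(w)=\sum\pm\,p\otimes a_j\otimes\dots\otimes a_{i+1}\otimes q\ \in\ \cT(K).
\]
The sum is finite by Lemma \ref{lem:apriori}. We say that the letters $a_{i+1},\dots,a_j$ are \emph{left over}. The map $\delta$ plays the role of $CC_*(\Delta)$ in \cite{Ab}, and we need only one fact about it.

\begin{lem}\label{lem:delta}
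We have $\partial\delta=(-1)^n\delta b$. In particular, $\delta$ takes cycles to cycles.
\end{lem}

\begin{proof}
In a term of $\delta(bw)$, the product of a block is either left over or is an input of the disc. In a term of $\partial\delta(w)$, the block either consists of letters which are left over or contains $p$ or $q$. The terms of the first kind are the same in both expressions. Those of the second kind are the ends of the one-dimensional moduli spaces, at which a disc or strip splits off at an input or at an output respectively.
\end{proof}

\section{Closed strings}\label{sec:closed}

The core for $\OC$ is a disc with an interior output and a distinguished boundary input. Its cylindrical end is given by polar coordinates, with the distinguished input at $t=0$. We scale the data so that the output has weight $1$.

For $\CO$, take a disc with boundary on $K$, an interior input, and a boundary output at $t=1/2$ in polar coordinates. On the cylindrical end $\{s\ge0\}$ put
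\[
c=1,\qquad \alpha=g(s)\,dt,\qquad H_S=H+f(s)F.
\]
Here $(f,g)$ equals $(0,2)$ near $s=0$ and $(1,1)$ for large $s$, with $0\le f\le 1$, with $g'\le0$, and with $g'<0$ on the support of $f'$. Extend this by a plain datum with $\alpha$ closed and output weight $2$. For large $r$ we have, on the cylindrical end,
\[
d_S(G\alpha)=\bigl(g'(r^2+fF)+gf'F\bigr)\,ds\wedge dt\le0,
\]
since $F$ is bounded. So this is a Floer datum. After a generic perturbation, its rigid solutions define a chain map $\CO\colon SC^*(M)\to CW^*(K,K)$.

The identity of $SH^*(M)$ is represented by the count of planes with one output \cite{Ri}. The identity of $K$ is represented by the count of half-planes with one output and a plain datum \cite[Section 8]{Se}.

\begin{lem}\label{lem:unit}
The map $\CO$ takes the identity to the identity.
\end{lem}

\begin{proof}
Glue the plane to the disc defining $\CO$. The result is a half-plane with a Floer datum. For a long neck, its rigid solutions correspond to the pairs which compute $\CO$ of the identity, by Lemma \ref{lem:apriori}, \eqref{eq:count} and Lemma \ref{lem:gluing}.

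We join this datum to any plain one in two linear steps. First replace $H_S$ by the plain Hamiltonian, keeping the rest fixed. This preserves (ii), which is convex in $G$ for fixed $(c,\alpha)$. The datum is now plain, and we interpolate the remaining entries. A generic perturbation of this path changes the count by a coboundary.
\end{proof}

\section{The Cardy relation}\label{sec:cardy}

\subsection{Annuli}
Fix a Hochschild cycle $\sigma$, and an integer $N$ such that $k<N$ for every word of $\sigma$. For $\ell>0$, take as core the flat annulus
\[
S_\ell=(\bR/2\ell\bZ)\times[0,1],
\]
with complex coordinate $x+\sqrt{-1}\,y$. The circle $y=0$ is labelled by $K$ and carries the output at $x=0$. The circle $y=1$ carries the distinguished input at $x=\ell$, and the free inputs at
\[
\ell>x_1>\dots>x_k>-\ell.
\]
A consistent family of data on $S_\ell$, for $k<N$, is \emph{regular for $\sigma$} if, for each word of $\sigma$, the compactified moduli spaces of virtual dimension at most $0$ consist of regular unbroken solutions. Counting these then gives an element $\cA(\sigma)\in CW^*(K,K)$.

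\begin{lem}\label{lem:invariance}
Consider two families which are regular for $\sigma$, possibly for different values of $\ell$, and suppose that the second is plain. Then the two elements $\cA(\sigma)$ differ by a coboundary.
\end{lem}

\begin{proof}
Give the two annuli the same circumference, and identify them by stretching the interval away from its endpoints. Their complex structures then agree near the boundary, where all the punctures lie. Join them by a path which is constant there. Join the two families of data by the two linear steps in the proof of Lemma \ref{lem:unit}, both of which preserve consistency, and perturb the path generically with its endpoints fixed.

Let $h$ count the rigid solutions over this path. The one-dimensional moduli spaces end at an endpoint of the path, or when a disc or strip splits off at an input, or when a strip splits off at the output. Hence the difference of the two counts is $\pm h(b\sigma)\pm\mu^1h(\sigma)$, and $b\sigma=0$.
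\end{proof}

\subsection{The thick annulus}
Glue the output of the discs defining $\OC$ to the input of the disc defining $\CO$. Both have weight $1$ there. The result is a consistent family on $S_\ell$, where $\ell\to0$ as the neck grows, and these families are bounded uniformly in the length of the neck.

\begin{lem}\label{lem:thick}
For small $\ell$, this family is regular for $\sigma$, and $\cA(\sigma)=\CO(\OC(\sigma))$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:apriori}, solutions of virtual dimension at most $0$ converge as $\ell\to0$, along a subsequence, to a broken solution with one core of each kind. All its components are regular. By \eqref{eq:count} there are no other components, and both cores are rigid. Lemma \ref{lem:gluing} shows that each such pair is the limit of exactly one regular solution.
\end{proof}

\subsection{The thin annulus}
Now let $\ell$ be large. Choose disjoint closed intervals $I_1,\dots,I_N\subset(0,1)$ of positive length, and define the $m$th \emph{window} to be the pair of rectangles
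\[
W_m=\{\,|x|/\ell\in I_m\}\subset S_\ell.
\]
Since $k<N$, at least one window contains no free input. We first construct a datum for each empty window, and then average.

Suppose that the interior of $W_m$ contains no free input. Cut the annulus along the middle of both rectangles, and extend the two pieces to infinite strips. The piece containing the distinguished input is a disc $S'$ with two outputs, and we give it the datum of Section \ref{sec:two}. The piece containing the output is a disc $S''$ whose two ends we regard as inputs, and we give it the datum used for the $A_\infty$ operations.

Scale the datum on $S''$ so that its output has weight $1$. By compactness, all its input weights exceed some $\epsilon>0$ which depends only on $N$. Scale the datum on $S'$ so that its two output weights add up to $\epsilon$. At both cuts, the weight on $S'$ is now smaller than the weight on $S''$.

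On the two rectangles, use the coordinates $(s,t)=(x,y)$ and $(s,t)=(-x,1-y)$, so that $s$ decreases from $S'$ towards $S''$. For large $\ell$, the middle third of each rectangle lies in a strip-like end of both discs. A strip-like coordinate differs from the flat one by a translation and exponentially decaying terms, uniformly over the compactified moduli spaces. So on the middle third each of the two data has the form
\begin{equation}\label{eq:neck}
(c,\alpha,H_S,J_S)=(c,\;c\,d\tilde t,\;H,\;J_{\tilde t}).
\end{equation}
Here $c$ is constant, and the function $\tilde t$ equals $t$ on the boundary and differs from it by terms exponentially small in $\ell$.

Interpolate across the middle third between the two functions $\tilde t$, and between the two constants $c$, using a fixed monotone cutoff function of $s/\ell$. Then $c'(s)\le0$, so that
\[
d\alpha=c'(s)\,\partial_t\tilde t\;ds\wedge dt\le0.
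\]
Thus \eqref{eq:neck} joins the data on $S'$ and $S''$ to a plain datum $D_m$ on $S_\ell$. It is consistent under collisions, because these take place inside $S'$ or $S''$. Moreover
\begin{equation}\label{eq:slow}
|dc/c|=O(1/\ell)\quad\text{on the middle thirds.}
\end{equation}

To average, put $\xi_i=x_i/\ell$, $\xi_0=1$ and $\xi_{k+1}=-1$. Let $\chi\ge0$ be a smooth function which is positive exactly on $(0,\infty)$. For a closed interval $I\subset(-1,1)$, set
\[
\phi_I=\sum_{i=0}^k\chi(\xi_i-\max I)\,\chi(\min I-\xi_{i+1}).
\]
This is positive exactly when $I$ contains no $\xi_i$. When points collide, it reduces to the corresponding function of the merged configuration. Normalise the products $\phi_{I_m}\phi_{-I_m}$ to a partition of unity $\theta_m$, and define
\[
D=\sum_m\theta_mD_m.
\]
By convexity, $D$ is a consistent family of plain data. It is bounded uniformly in $\ell$, because by \eqref{eq:slow} the windows contribute $O(1)$ to the integrals of $|dc|$ and $|d\alpha|$.

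\begin{lem}\label{lem:thin}
For large $\ell$, the family $D$ is regular for $\sigma$, and $\cA(\sigma)=\mu(\delta(\sigma))$.
\end{lem}

\begin{proof}
Fix a word of $\sigma$, and take a sequence of possibly broken solutions of virtual dimension at most $0$, with $\ell\to\infty$. After passing to a subsequence, the punctures fall into clusters of bounded diameter whose mutual distances tend to infinity. One cluster contains the distinguished input, and a different one contains the output.

Consider any $D_m$ which occurs in the average. The middle thirds of $W_m$ are far from every cluster, so around each cluster $D_m$ is the datum of $S'$ or of $S''$. By consistency, it converges there, up to scaling, to a datum which does not depend on $m$. This is the datum of Section \ref{sec:two} for the distinguished cluster, and the datum for an $A_\infty$ operation for every other cluster. Far from the clusters, $D_m$ converges to a scaling of $(1,dt,H,J_t)$, by \eqref{eq:slow}. A convex combination of scalings of one datum is again a scaling of it, so both statements hold for $D$.

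Scaling does not affect \eqref{eq:floer}. By Lemma \ref{lem:apriori}, a subsequence therefore converges to a broken solution of equations which we have already made regular. Its cores are a disc with two outputs and a disc carrying the output of the annulus. By \eqref{eq:count}, there are no other components and both cores are rigid. In particular, the solutions in the sequence are eventually unbroken, and their limit is one of the pairs counted by $\mu\circ\delta$.

Near such a pair, all windows are empty and give the same two discs, with the same scalings. The equation for $D$ thus differs from the spliced equation by exponentially small terms and by the term $Z\otimes dc/c$ along the necks. The latter is $O(1/\ell)$ on a region of area $O(\ell)$, so its $L^4$ norm is $O(\ell^{-3/4})$. The same bounds hold for its derivatives. By Lemma \ref{lem:gluing}, each pair is the limit of exactly one regular solution. The signs agree by the definition of the orientations in Appendix \ref{app:signs}.
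\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cardy}]
Take $\tau=\delta(\sigma)$, which is a cycle by Lemma \ref{lem:delta}. By Lemmas \ref{lem:thick} and \ref{lem:thin}, $\CO(\OC(\sigma))$ and $\mu(\tau)$ are the values of $\cA(\sigma)$ for two families, of which the second is plain. Lemma \ref{lem:invariance} shows that they are cohomologous.
\end{proof}

\appendix

\section{A finite twisted complex}\label{app:algebra}

Write $\cY_L$ for the right Yoneda module $X\mapsto CW^*(X,L)$. The Yoneda embedding is cohomologically fully faithful, also over $\bZ$ \cite[Section 2]{Se}, \cite{LM}, so split-generation can be tested on these modules.

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
The complexes $\cT(X)$ form a right $\cW$-module, and $\mu$ is the linear term of a closed module map $\cT\to\cY_K$. We have
\[
\cT=\bigoplus_{m,L}V^m_L\otimes\cY_L,
\]
where $V^m_L$ is spanned by the words $p\otimes a_m\otimes\dots\otimes a_1$ from $L$ to $K$. The module operations which preserve $m$ are those of the tensor product of the complex $V^m_L$ with $\cY_L$. All the others lower $m$.

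Choose finitely generated subcomplexes $U^m_L\subset V^m_L$ by descending induction on $m$, taking them to be zero beyond the length of $\tau$. Let $U^m_L$ be generated, as a complex, by the words in $V^m_L$ which occur in $\tau$, or which arise from a chosen generator of some $U^{m'}_{L'}$ with $m'>m$ by multiplying a block or by deleting letters on the right. There are finitely many such words, and the complex they generate is spanned by them and their differentials.

By construction, $\cT'=\bigoplus U^m_L\otimes\cY_L$ is a submodule, and $\tau\in\cT'(K)$. Its finite filtration by $m$ exhibits it as an iterated cone of shifts of the modules $\cY_L$, with $L$ in $\cB$. Inserting $\tau$ into the module operations gives a closed map $\cY_K\to\cT'$. The composition $\cY_K\to\cT'\to\cY_K$ acts on cohomology as multiplication by $\pm[\mu(\tau)]$, so it is a quasi-isomorphism. Hence $\cY_K$ is a summand of $\cT'$.
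\end{proof}

\section{A priori estimates}\label{app:compact}

The first half of the following argument is the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}.

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Since $c^{\pm1}$ is bounded, we may work with the solution $u$ of \eqref{eq:rescaled}. Its energy density is
\[
E=u^*d\lambda-(d_MG\circ du)\wedge\alpha\ \ge\ 0.
\]
Choose $R$ as in Definition \ref{def:datum}(ii), so large that the inputs lie in $\{r<R\}$ and that all conditions at infinity hold on $\{r\ge R\}$. After moving $R$ slightly, we may assume that it is a regular value of $r\circ u$ and of its restriction to $\partial S$, and that no output lies at that level. On $\Sigma=\{r\circ u\ge R\}$, consider the $1$-form
\[
\eta=u^*\lambda-(G+R^2)\,\alpha,\qquad d\eta=E-d_S(G\alpha)-R^2d\alpha\ge0,
\]
where $G$ is evaluated along $u$. There are three contributions to the integral of $\eta$ over the boundary of $\Sigma$.
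\begin{itemize}
\item Along $\partial S$, the form $\eta$ vanishes, because the Lagrangians are conical there.
\item Along $\{r\circ u=R\}$, we have $\lambda(X_G)=2R^2=G+R^2$. For a positively oriented tangent vector $\zeta$, equation \eqref{eq:rescaled} and the contact type condition give
\[
\eta(\zeta)=\lambda\bigl(du(\zeta)-\alpha(\zeta)X_G\bigr)=-d(r\circ u)(j\zeta)<0,
\]
since $j\zeta$ points into $\Sigma$.
\item An output of weight $c$ at level $r_0>R$ contributes $-c\,(r_0^2-R^2)<0$.
\end{itemize}
If $\Sigma$ is non-empty, one of the last two contributions occurs, contradicting Stokes's theorem. So $u$ lies in $\{r<R\}$.

For the energy, write
\[
\int_SE=\int_Sd(u^*\lambda-G\alpha)+\int_Sd_S(G\alpha).
\]
The second integral is bounded by a constant times the integral of $|dc|+|d\alpha|+|d_SH_S\wedge\alpha|$. The first is a sum of terms from the punctures, which are bounded because there are finitely many possible asymptotics, and of the integral of $u^*\lambda$ over $\partial S$. If $f_L$ is a primitive of $\lambda|L$, then $u^*\lambda=c^{-1}d(f_L\circ v)$ along the boundary. Integration by parts bounds this integral in terms of $\int_{\partial S}|dc|$. Finally, the energy density of $v$ is $cE$.
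\end{proof}

\section{Orientations}\label{app:signs}

We use the formalism of graded determinant lines and linear gluing from \cite[Sections 11 and 12]{Se}, with the Koszul rule throughout.

\subsection{Determinant lines}
The line $o_x$ of a chord is the determinant line of a Cauchy--Riemann operator on a half-plane with output $x$. The boundary condition is a path of graded Lagrangian subspaces with a spin structure. The line of an orbit is defined similarly, using a plane.

Let $P$ be a linearised operator on one of our surfaces with a single output $x$, and cap off every input by the operator which defines its line. For the $A_\infty$ operations, $\CO$ and the identities, the result is an operator of the kind which defines $o_x$. For $\OC$ and for annuli, the boundary circle containing the inputs now carries a loop of graded Lagrangian subspaces with a spin structure. Pinching a parallel circle splits off a closed disc, whose determinant line is oriented by the spin structure and the orientation of the loop. What remains again defines $o_x$. In all cases we obtain
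\begin{equation}\label{eq:det}
\det P\otimes\bigotimes_{\text{inputs }a}o_a\ \cong\ o_x,
\end{equation}
where for $\OC$ and for annuli the left side also contains a fixed trivialised line of degree $n$. These are the isomorphisms used to define $\cW$ and $\OC$. By associativity of linear gluing, they are compatible with attaching discs at inputs and outputs, and with the gluings in Lemmas \ref{lem:unit} and \ref{lem:thick}.

Now let $P$ be a linearised operator on a disc with two outputs $p$ and $q$. Choose an operator $Q$ on a disc with inputs $p$ and $q$ and one output, with graded spin boundary conditions, so that $Q\#P$ lives on an annulus. We \emph{define} the analogue of \eqref{eq:det} for $P$, with target $o_p\otimes o_q$, by requiring that its composition with \eqref{eq:det} for $Q$ be \eqref{eq:det} for $Q\#P$.

This does not depend on $Q$. Changing the output of $Q$ amounts to attaching a strip. With the output fixed, the possible operators form a connected set, up to changing the spin structure along a side. Such a change reverses \eqref{eq:det} for both $Q$ and $Q\#P$. The defining identity continues to hold when $Q$ has further inputs, since these are capped off. The new isomorphism is compatible with attaching a disc at an input, because this is so for annuli. It is compatible with attaching a disc at an output, because that disc may be regarded as part of $Q$.

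\subsection{Free inputs}
The determinant line of a moduli space is the product of $\det P$ with the oriented tangent lines to $\partial S$ at the free inputs. Grouping each tangent line with the corresponding $o_a$ produces the shift $[1]$, and \eqref{eq:det} then assigns a sign to every rigid solution.

For the $A_\infty$ operations, regard all inputs as free on a half-plane with the output at infinity, and divide by translations and dilations. The line of translations accounts for the shift of the output. The line of dilations, oriented by expansion, accounts for the degree of the operation. If an unshifted letter $a_0$, $p$ or $q$ is among the inputs, we hold it fixed instead of dividing by translations. For $\mu\colon\cT(K)\to CW^*(K,K)$ we hold both $p$ and $q$ fixed. This is the coordinate-free form of the usual signs in $b$, $\partial$, $\mu$ and $\OC$.

At an end of a one-dimensional moduli space, gluing identifies the tangent line with the line of dilations of the disc which splits off. Expansion shortens the neck if that disc is attached at an input, and lengthens it if the disc is attached at an output. The two kinds of ends therefore have opposite signs. This gives Lemma \ref{lem:delta}, where $(-1)^n$ is the Koszul sign of a map of degree $n$, and also the homotopy formula in Lemma \ref{lem:invariance}.

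In Lemmas \ref{lem:thick} and \ref{lem:thin}, the free inputs of the annulus are exactly the free inputs of the two discs. The compatibility of \eqref{eq:det} with these two gluings therefore gives the equality of signs asserted there.

\end{document}
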